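\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Nc}{N_{\text{corr}}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{A sum rule linking the three cubic susceptibilities of glass-forming liquids\\ to the absolute number of correlated molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The first-harmonic, third-harmonic and dc-bias cubic susceptibilities of a supercooled liquid resemble each other. Their growth is attributed to a number $\Nc$ of correlated molecules, which is known only up to a prefactor or through fits that disagree. We derive an exact relation between the three. At high frequency, $X_3^{(1)}+3X_3^{(3)}-2X_{2,1}^{(1)}$ equals $\frac23\Nc$ times the normalized linear susceptibility. This holds for domains with any number of states and any energies, dipoles and barriers, provided that the transitions of a domain share one barrier-top dipole. Facilitation that is independent of the dipoles does not affect it. If the barrier tops are polarizable, the observed sign of the dc effect still fixes $\Nc$ within a factor of two. For domains with one relaxation time each, we obtain an exact version at finite frequencies. The same framework yields the heating law of the Box model and Johari's entropy effect, with $\Nc$ as their amplitude. It also accommodates, with a single domain size, the three conflicting values previously fitted for glycerol.
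\end{abstract}

\maketitle

\section{Introduction}

Whether a supercooled liquid slows down because ever larger groups of molecules must move together has been debated since Adam and Gibbs \cite{AG}. Nonlinear dielectric spectroscopy is one of the few experimental ways to address the question. Bouchaud and Biroli (BB) argued that the cubic susceptibility has a peak near the relaxation frequency, with a height proportional to the number $\Nc$ of correlated molecules \cite{BB}. Growing peaks were then observed at third order \cite{Cra10,Bau13} and at fifth order \cite{Alb16}; see Ref.~\cite{BBL} for a review. Their meaning is still disputed. They have also been ascribed to heterogeneous heating, as in the Box model \cite{Sch96,Ric06}, to the entropy change caused by the field \cite{Joh13,Kim16}, and to dynamic facilitation \cite{Spe21}.

Gadige \textit{et al.} \cite{Gad17} compared the three cubic susceptibilities of glycerol and of propylene carbonate. They found similar moduli, and phases that coincide or differ by $\pi$ at high frequency. From this they inferred a common origin, the growth of $\Nc$.

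Three problems were left open. First, the similarity is qualitative: no general formula connects the three susceptibilities. Second, the BB argument gives the temperature variation of $\Nc$ but not its value, and a recent survey still normalizes $\Nc$ to its value at $T_g$ \cite{Loi26}. Absolute numbers have come from double-well fits, which disagree. In glycerol the Toy model needs 15, 5 and 10 molecules for the three susceptibilities \cite{Lad12,Lho14,Gad17}, and the Pragmatical model meets a similar factor of three \cite{Buc17}. Third, the Box model was connected to $\Nc$ only at high frequency, and only by postulating a proportionality between $\Nc$ and the apparent activation energy. Exact nonlinear responses have been computed for particular double-well and trap models \cite{Die12,Die14,Die22}, but we know of no relation between the three that is independent of the landscape.

Here we derive such a relation for a wide class of activated dynamics (Section \ref{s2}). The unknown kinetic quantities cancel in one combination of the three susceptibilities, and what remains is $\Nc$ with a known prefactor. We then treat finite frequencies (Section \ref{s3}) and return to the phenomenological models (Section \ref{s4}). Derivations are collected in the Appendix. The work is analytical, and the numbers given for glycerol come from published fits.

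\section{Three cubic susceptibilities and their sum rule}\label{s2}

\subsection{Setup and definitions}

Let $\Delta\chi_1$ be the dielectric strength and $a^3$ the molecular volume, and set $m^2=\epsilon_0\Delta\chi_1a^3k_BT$. We measure dipoles, projected on the field, in units of $m$, and we write the field as $h=mE/k_BT$. For $h=h_s+h_0\cos\omega t$, the odd harmonics of the dipole per molecule are
\begin{equation}
\mathrm{Re}\Big\{\Big(X_1h_0+\tfrac34X_3^{(1)}h_0^3+3X_{2,1}^{(1)}h_s^2h_0\Big)e^{i\omega t}+\tfrac14X_3^{(3)}h_0^3e^{3i\omega t}\Big\}+\dots
\label{def}
\end{equation}
Here $X_1=X_1'-iX_1''$ is the relaxational linear susceptibility divided by $\Delta\chi_1$. The cubic $X$'s are the dimensionless susceptibilities $k_BT\chi_3/(\epsilon_0\Delta\chi_1^2a^3)$ of Ref.~\cite{Gad17}. As in the Toy model, we neglect local-field corrections.

The sample contains $\mathcal N$ molecules, grouped in domains labeled by $k$. Each domain has a finite but arbitrary number of states $x_k$, with dipoles $M_k(x_k)$. The configuration $x=(x_1,x_2,\dots)$ changes one domain at a time. The zero-field rates $w_0$ are irreducible and obey detailed balance with respect to a distribution $\pi(x)$, whose averages we denote by $\av{\cdot}$. Both $\pi$ and $w_0$ may couple different domains. Non-polar variables, such as mobility defects, count as domains with $M_k=0$. We choose the origins so that $\av{M_k}=0$, and we make two assumptions.

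\textit{(A) The barrier top has no dipolar memory.} The field multiplies the rate of a transition of domain $k$ out of $x_k$ by
\begin{equation}
f_k(h,x_k)=g_k(h)\,e^{-hM_k(x_k)},\qquad \ln g_k(h)=\mu_kh+\tfrac12v_kh^2+\dots
\label{rates}
\end{equation}
This is the Arrhenius law when all barrier tops of the domain respond to the field in the same way, with a dipole $\mu_k$ and a polarizability $v_k$. The barrier heights remain arbitrary. We call the barrier \textit{rigid} when $\ln g_k=\mu_kh$. A barrier crossed through parallel channels with different dipoles has $v_k>0$. Equation (\ref{rates}) covers every two-state model. It also covers trap models \cite{Dyr87,Bou92} on any graph, when the field acts on the trap depths. It does not cover small-step rotational diffusion.

\textit{(B) Dipolar correlations stop at the domain boundary.} Dipoles of different domains are uncorrelated. Moreover, the first and second moments of the other dipoles keep their equilibrium values when they are sampled at the transitions of domain $k$, weighted by the squared dipole jump. This is true for independent domains. It is also true if the rates are controlled by any facilitation field whose equilibrium is independent of the dipoles.

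The size of a domain is measured by the static quantity
\begin{equation}
N_k=\av{M_k^2},\qquad \sum_kN_k=\mathcal N .
\end{equation}
Thus $N_k$ is the dielectric strength of the domain divided by the mean strength per molecule. For an isotropic domain of typical molecules it is the number of molecules. The linear response $\alpha_k(\omega)$ of the domain behaves as $G_k/i\omega$ at high frequency, with
\begin{equation}
G_k=\tfrac12\sum_{x,y}\pi(x)w_0(x\to y)\,[M_k(y_k)-M_k(x_k)]^2 .
\label{G}
\end{equation}
We write $[\,\cdot\,]$ for the average over domains with weights $G_k$, and define $\Nc=[N]$. For randomly oriented uniaxial domains of $n$ molecules, $N_k=3n\cos^2\vartheta_k$ and $\Nc=9n/5$.

One more quantity is needed. Let $\theta_k=\mu_k-M_k$ be the activation dipole. We call $\Lambda_k\ge0$ the average of $\theta_k(x)^2+\theta_k(x)\theta_k(y)+\theta_k(y)^2$ over the transitions $x\to y$, weighted as in Eq.~(\ref{G}). It depends on all the barriers of the domain.

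\subsection{Results}

We compare the three susceptibilities at the same \textit{output} frequency, and define
\begin{equation}
\rho_1=\lim_{\omega\to\infty}\frac{X_3^{(1)}(\omega)}{X_1(\omega)},\qquad
\rho_3=\lim_{\omega\to\infty}\frac{X_3^{(3)}(\omega/3)}{X_1(\omega)},\qquad
\rho_{21}=\lim_{\omega\to\infty}\frac{X_{2,1}^{(1)}(\omega)}{X_1(\omega)} .
\end{equation}
In this limit $X_3^{(3)}(\omega/3)$ is equivalent to $3X_3^{(3)}(\omega)$. Under (A) and (B), Appendix \ref{a1} gives
\begin{equation}
\rho_1=\Big[\frac{\mu^2+N}{3}-\frac{\Lambda}{6}+\frac v2\Big],\qquad
\rho_3=\Big[\frac{\Lambda}{6}+\frac v2\Big],\qquad
\rho_{21}=\Big[\frac{\mu^2+v-N}{6}\Big].
\label{amp}
\end{equation}
These expressions have four consequences.
\begin{enumerate}
\item \textit{The sum rule.} Both $\Lambda$ and $\mu$ cancel in the combination $\rho_1+\rho_3-2\rho_{21}=\frac23[N+v]$. For rigid barriers,
\begin{equation}
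\boxed{\;\Nc=\frac32\lim_{\omega\to\infty}\frac{X_3^{(1)}(\omega)+3X_3^{(3)}(\omega)-2X_{2,1}^{(1)}(\omega)}{X_1(\omega)}\;}
\label{sum}
\end{equation}
There is no adjustable parameter, and $\Nc$ need not be large.

\item \textit{Bounds for arbitrary barrier tops.} A second combination is free of $v$, namely $\rho_1+\rho_3-6\rho_{21}=\frac43\Nc-\frac23[\mu^2]$. Therefore
\begin{equation}
\tfrac34\,(\rho_1+\rho_3-6\rho_{21})\;\le\;\Nc\;\le\;\tfrac32\,(\rho_1+\rho_3-2\rho_{21}).
\label{bounds}
\end{equation}
The upper bound requires $[v]\ge0$. The lower bound holds for any functions $g_k(h)$, so a field-dependent barrier cannot imitate a large domain in this combination. Experiments show that a dc field lowers the high-frequency loss \cite{Lho14,Gad17}, that is $\rho_{21}<0$. The upper bound is then less than twice the lower one.

\item \textit{All three susceptibilities are needed.} For rigid barriers, $N>0$, $\mu$ and $\Lambda>0$ can be prescribed independently by choosing the landscape (Appendix \ref{a2}). Hence no one or two of the amplitudes determine $\Nc$ in general, and Eq.~(\ref{sum}) is the only linear combination that does.

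\item \textit{Phases.} The three ratios are real, so the asymptotic phases agree modulo $\pi$. For $[v]\ge0$ the third harmonic is always in phase with $X_1$. The two empirical phase relations of Ref.~\cite{Gad17} then amount to $\rho_{21}<0<\rho_1$. For rigid barriers this reads
\begin{equation}
[\mu^2]<\Nc,\qquad [\Lambda]<2\,[\mu^2+N].
\end{equation}
In particular, the shift of $\pi$ of the dc-bias response means that the barrier top is less polar than a typical state.
\end{enumerate}

The origin of Eq.~(\ref{sum}) is simple. The sum $\rho_1+\rho_3$ measures the change of mobility under a field that is too fast for the domain to polarize. The amplitude $\rho_{21}$ measures it under a field that the domain follows completely. The barrier-top dipole acts in the same way in both cases. The difference comes from the free energy $N_kh^2/2$ that the domain gains by polarizing, which deepens all its wells together.

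The quantity obtained is a static one. Facilitation of the kind allowed by (B) may correlate the dynamics over many domains and yet adds no term to Eq.~(\ref{sum}). If instead the facilitating defects couple to the field, as in Ref.~\cite{Spe21}, (B) fails. The exact correction for that case is given in Eq.~(\ref{general}).

\section{Finite frequencies}\label{s3}

Measured spectra decay as $\omega^{-b}$ with $b<1$, so the limit in Eq.~(\ref{sum}) is not reached in the usual frequency window. We give two results for independent domains. The first holds for any landscape, and the second is exact.

\subsection{Arbitrary landscapes}

Consider
\begin{equation}
\Sigma(\omega)=X_3^{(1)}(\omega)+X_3^{(3)}(\omega/3)-2X_{2,1}^{(1)}(\omega),
\end{equation}
in which the common static limit of the three susceptibilities cancels. Let the barriers be rigid, and let $\Theta$ be the largest value of $|\theta_k|$. Appendix \ref{a3} shows that, at every frequency,
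\begin{equation}
\Big|\Sigma(\omega)-\frac{2}{3\mathcal N}\sum_kN_k\,\alpha_k(\omega)\Big|\le13\,\Theta^2\sqrt{X_1'\,(X_1'+X_1'')}\;.
\label{err}
\end{equation}
For domains of equal size the subtracted term is $\frac23\Nc X_1(\omega)$. The sum rule is therefore approached as soon as the loss $X_1''$ dominates $X_1'$. This convergence is uniform in the number of states and in the rates, and $\omega$ need not exceed the fastest rate. The constant is too crude, however, to be useful at $b\simeq0.6$.

\subsection{Domains with a single relaxation time}

Suppose now that each domain redraws its state from equilibrium at a rate $1/\tau_k$. This includes every two-state domain. The number of states, the dipoles, the functions $g_k$ and the distribution of the $\tau_k$ are arbitrary. For $0<b<1$ define the ratio of weighted areas
\begin{equation}
R_1=\frac{\int_0^\infty\omega^{b-1}X_3^{(1)}(\omega)\,d\omega}{\int_0^\infty\omega^{b-1}X_1(\omega)\,d\omega},
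\end{equation}
and define $R_3$ and $R_{21}$ in the same way from $X_3^{(3)}(\omega/3)$ and $X_{2,1}^{(1)}(\omega)$. Let $[\,\cdot\,]_b$ be the average with weights $N_k\tau_k^{-b}$. Appendix \ref{a4} shows that $R_3$ and $R_{21}$ are real and that
\begin{equation}
[N+v]_b=\lambda_1\,(\mathrm{Re}\,R_1-R_{21})+\lambda_3\,(R_3-R_{21})+\lambda_0\,\mathrm{Im}\,R_1 .
\label{mellin}
\end{equation}
The coefficients depend only on $b$. They are given by Eq.~(\ref{lam}), and some values are
\begin{center}
\begin{tabular}{c|ccc}
$b$&$\lambda_1$&$\lambda_3$&$\lambda_0$\\ \hline
0.5&4.99&5.93&5.08\\
0.6&3.73&4.28&4.41\\
0.7&2.87&3.19&3.95
\end{tabular}
\end{center}
As $b\to1$, $\lambda_1$ and $\lambda_3$ tend to $3/2$ and the last term vanishes, which gives back the sum rule.

Equation (\ref{mellin}) can be used in two ways. As an area rule it holds for every $b$, and its dependence on $b$ determines the mean of $N+v$ at each $\tau$, by uniqueness of the Laplace transform. It also applies in a pure power-law wing $\omega^{-b}$, where the $R$'s are simply the ratios of the cubic spectra to $X_1$.

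\section{Consequences for the phenomenological models}\label{s4}

\subsection{Double-well models and glycerol}

The Toy model \cite{Lad12} uses uniaxial double wells of $n$ molecules, with asymmetry $\delta$ and a rigid barrier halfway between the wells. Then $\Lambda_k=N_k/(1-\delta^2)$ and $\mu_k^2=\delta^2\Lambda_k$, so that
\begin{equation}
\rho_1=\rho_3=\frac{3n}{10(1-\delta^2)},\qquad \rho_{21}=(2\delta^2-1)\,\rho_1 .
\label{toy}
\end{equation}
The equality $\rho_1=\rho_3$ is special to this model. The glycerol fits, made between 202 and 205 K, use $\delta=0.6$ with $n=15$ for $X_3^{(1)}$, $n=5$ for $X_3^{(3)}$ and $n=10$ for $X_{2,1}^{(1)}$ \cite{Gad17}. If the fitted curves are taken as a representation of the data, their amplitudes are
\begin{equation}
\rho_1\simeq7.03,\qquad\rho_3\simeq2.34,\qquad\rho_{21}\simeq-1.31 .
\label{gly}
\end{equation}

No ensemble of single-time domains with $v_k\ge0$ can produce these numbers. Any such ensemble obeys (Appendix \ref{a4})
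\begin{equation}
9\rho_3\ge7\rho_1-2\rho_{21},
\label{nogo}
\end{equation}
whereas Eq.~(\ref{gly}) gives 21 on the left and 52 on the right. Distributing the asymmetries, sizes or barrier positions therefore cannot remove the factor of three noted in Refs.~\cite{Lad12,Buc17}.

In a general landscape there is no conflict. By Eq.~(\ref{amp}), lowering $\Lambda$ raises $\rho_1$ and lowers $\rho_3$ by equal amounts. The three amplitudes correspond to
\begin{equation}
\Nc=18,\qquad[\mu^2]\simeq10,\qquad[\Lambda]\simeq14,
\end{equation}
which a rigid-barrier landscape can realize. The value $\Nc=18$ corresponds to $n=10$ for uniaxial domains. The fitted values 15 and 5 are displaced symmetrically from it, as a change of $\Lambda$ requires. With polarizable barriers, Eq.~(\ref{bounds}) gives $13\lesssim\Nc\le18$.

These figures are only indicative, because they extrapolate imperfect fits to infinite frequency. Evaluating the same fitted forms in a wing with $b=0.6$ gives $R_1\simeq3.96-0.94i$, $R_3\simeq0.44$ and $R_{21}\simeq-0.89$. Equation (\ref{mellin}) then yields about 20, while a direct use of $\frac32\mathrm{Re}\,\Sigma/X_1$ yields about 9. Finite-frequency corrections thus matter. We have them exactly only for single-time domains, which Eq.~(\ref{nogo}) disfavors for glycerol.

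\subsection{The entropy effect}

In this subsection and the next, domains are independent, barriers are rigid and we omit the index $k$. A strong field multiplies the high-frequency loss $G$ of a domain by a factor $C$, which is the change of its mean hopping rate. For a static field and for a fast periodic field of zero mean, Appendix \ref{a5} gives, at any amplitude,
\begin{equation}
C_{\text{dc}}=\frac1{\av{e^{-h_s\theta}}},\qquad C_{\text{fast}}=\frac1{\big\langle 1/\,\overline{e^{h\theta}}\big\rangle},
\label{Cs}
\end{equation}
where the bar is a time average. By Jensen's inequality a fast field never slows the domain down, and a static field never speeds it up when $\mu=0$. To second order,
\begin{equation}
\ln C_{\text{dc}}=\tfrac12(\mu^2-N)\,h_s^2 .
\label{dc}
\end{equation}

In Johari's argument \cite{Joh13}, the field changes the entropy per molecule by $\frac12\epsilon_0a^3E^2\,\partial\Delta\chi_1/\partial T$. For a Curie law this is $-\frac12k_Bh_s^2$. If $\tau_\alpha$ is a function of the configurational entropy alone, the logarithm of the rate changes by $-\frac12N_Th_s^2$, with
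\begin{equation}
N_T=\frac{k_B\,|T\chi_T|}{\Delta c\,a^3}.
\end{equation}
Here $T\chi_T=\partial\ln\tau_\alpha/\partial\ln T$, and $\Delta c$ is the configurational heat capacity per unit volume. For a non-polar barrier top, Eq.~(\ref{dc}) is the same law with $N$ in place of $N_T$. We did not need the Adam--Gibbs relation to obtain it.

\subsection{The Box model}

Now apply a pump $h_0\cos\omega t$ of \textit{any} frequency and probe the high-frequency loss. The no-pumping theorem \cite{Rah08,Mae10} implies that the mean flux along every transition is multiplied by one common factor. For any landscape that factor is (Appendix \ref{a5})
\begin{equation}
\ln C=\frac{h_0^2}{4}\,(\mu^2-N)+\frac{h_0^2}{2}\,\big(N-\mathrm{Re}\,\alpha(\omega)\big)+O(h_0^4).
\label{box}
\end{equation}
The first term is the entropy effect of Eq.~(\ref{dc}), averaged over a cycle. For a domain with one relaxation time, the second term is
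\begin{equation}
\frac{h_0^2}{2}\,N\,\frac{\omega^2\tau^2}{1+\omega^2\tau^2}.
\label{box2}
\end{equation}

In the Box model the domain heats up by $\delta T=(\epsilon_0\Delta\chi_1E^2/2\Delta c)\,\omega^2\tau^2/(1+\omega^2\tau^2)$ \cite{Ric06,Gad17}, and the logarithm of its rate grows by $|T\chi_T|\,\delta T/T$. In our units this is exactly Eq.~(\ref{box2}), again with $N$ replaced by $N_T$ \cite{note}. The steady heating law is thus recovered at all pump frequencies, although no heat is stored. It involves the dielectric time $\tau$ because the effect is a redistribution among the states of the domain. The two contributions that Ref.~\cite{Kim16} adds together appear here as two terms of one formula. We do not claim that the other predictions of the Box model are reproduced.

The equality $N=N_T$ holds in a simple example. Take an isotropic domain with a Gaussian density of states of variance $\sigma^2$ \cite{Dyr87}, dipoles independent of the energies, and all barrier tops at the center of the band. The mean rate is then inversely proportional to the partition function $\exp[\sigma^2/2(k_BT)^2]$. Its logarithmic derivative with respect to $T$ is $\sigma^2/(k_BT)^2$, which is also the heat capacity of the domain, $N\Delta c\,a^3/k_B$. If $T\chi_T$ is read from this rate, $N_T=N$. For glycerol, the values quoted in Ref.~\cite{Gad17} give $N_T\simeq10$, of the same order as the estimates above.

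\section{Conclusion}

For activated domains obeying (A) and (B), the similarity of the three cubic susceptibilities becomes an exact statement. Their high-frequency amplitudes combine into the absolute number of correlated molecules when the barriers are rigid, and they bracket it when the barriers are polarizable. The entropy effect and the Box heating law follow from the same dynamics, with the same number as their amplitude. These results measure $\Nc$ under stated assumptions. They do not by themselves prove that the assumptions hold in a given liquid, or that a thermodynamic transition exists.

Two experiments follow naturally. One is to record the three complex susceptibilities on one sample at one temperature, which would replace our use of fits and test the single-time description directly. The other is to scan the pump frequency while monitoring the high-frequency loss. By Eq.~(\ref{box}) the resulting step has a height $\Nc h_0^2/2$, which gives a second determination to compare with Eq.~(\ref{sum}).

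\section{Appendix}

\subsection{The high-frequency amplitudes}\label{a1}

Write the probability of $x$ at time $t$ as $\pi(x)u(x,t)$. Define $(A_k\psi)(x)=\sum_yw_0(x\to y)[\psi(x)-\psi(y)]$, where the sum runs over the transitions of domain $k$. By detailed balance $A_k$ is symmetric and non-negative for the product $\av{\psi\psi'}$. It annihilates functions that do not depend on $x_k$, and it commutes with multiplication by them. With $M=\sum_kM_k$, the master equation and the polarization current are
\begin{equation}
\partial_tu=-\sum_kA_k(f_ku),\qquad J=\frac{d}{dt}\av{Mu}=\sum_k\av{(A_k\theta_k)\,f_k\,u}.
\label{me}
\end{equation}
We have $G_k=\av{\theta_kA_k\theta_k}$ and $G_k\Lambda_k=\av{\theta_k^3A_k\theta_k}$. For $\Phi$ independent of $x_k$, the average at the transitions of domain $k$ is $\av{\Phi}_k=\av{\Phi\,\theta_kA_k\theta_k}/G_k$. Finally,
\begin{equation}
f_k=1+\theta_kh+\tfrac12(\theta_k^2+v_k)h^2+\tfrac16(\theta_k^3+3v_k\theta_k+\text{const})h^3+\dots
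\label{fexp}
\end{equation}

\textit{Pure ac field.} At each order in $h_0$, the periodic solution $u$ is a trigonometric polynomial. Let $A=\sum_kA_k$. A component of frequency $n\omega\neq0$ follows from lower orders by applying $(in\omega+A)^{-1}$, so it is $O(1/\omega)$. The constant component follows by inverting $A$ on functions of zero mean, an operation that does not involve $\omega$. By induction $u=\bar u+O(1/\omega)$, where $\bar u$ is the unique normalized solution of $\sum_kA_k(\bar f_k\bar u)=0$.

This solution is $\bar u\propto\prod_j1/\bar f_j$, because $\bar f_k\bar u$ is then independent of $x_k$. Hence
\begin{equation}
\bar u=1-\frac{h_0^2}{4}\sum_j\big(\theta_j^2-\av{\theta_j^2}\big)+O(h_0^4).
\end{equation}
Insert this and Eq.~(\ref{fexp}) in $J$, and use $\av{\theta_k^2}=\mu_k^2+N_k$. The linear term is $h\sum_kG_k$, and the cubic term is
\begin{equation}
\sum_kG_k\Big\{\frac{\Lambda_k+3v_k}{6}\,h^3+\frac{h_0^2\,h}{4}\big(\mu_k^2+N_k-\Lambda_k+\eta_k\big)\Big\},\qquad
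\eta_k=\sum_{j\ne k}\big(\av{\theta_j^2}-\av{\theta_j^2}_k\big).
\end{equation}
We now write $h^3=h_0^3(\frac34\cos\omega t+\frac14\cos3\omega t)$, integrate in time and compare with Eq.~(\ref{def}). This gives
\begin{equation}
\rho_3=\tfrac16[\Lambda+3v],\qquad \rho_1=\rho_3+\tfrac13[\mu^2+N-\Lambda+\eta].
\end{equation}

\textit{Static bias.} Here $u=e^{h_sM}/\av{e^{h_sM}}+O(1/\omega)$, and the current linear in the ac field has the coefficient $\partial J/\partial h$, taken at fixed $u$. The term containing $g_k'$ vanishes, because $e^{-h_sM_k}u$ does not depend on $x_k$. What remains is
\begin{equation}
\sum_kG_k\,g_k(h_s)\,\frac{\av{e^{h_s(M-M_k)}}_k}{\av{e^{h_sM}}}.
\end{equation}
The coefficient of $h_s^2$ is $3\rho_{21}\sum_kG_k$. Therefore
\begin{equation}
\rho_{21}=\tfrac16[\mu^2+v-N+\eta'],\qquad
\eta_k'=\av{(\mu_k+M-M_k)^2}_k-\mu_k^2-\av{M^2}+N_k .
\end{equation}

So far only (A) has been used. For arbitrary interactions between domains we thus have
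\begin{equation}
\rho_1+\rho_3-2\rho_{21}=\tfrac23[N+v]+\tfrac13[\eta-\eta'].
\label{general}
\end{equation}
Assumption (B) states that $\av{M_iM_j}=0$ for $i\ne j$, and that $\av{M_j}_k=0$ and $\av{M_iM_j}_k=\av{M_iM_j}$ for $i,j\neq k$. It gives $\eta_k=\eta_k'=0$, which proves Eq.~(\ref{amp}).

\subsection{Independence of $N$, $\mu$ and $\Lambda$}\label{a2}

Fix $N>0$, $\mu$ and $\Lambda>0$, and choose $0<t_1^2<\Lambda<t_2^2$. Give the four states $\theta=\pm t_1,\pm t_2$ a small total probability. Choose two more states so that $\theta$ has mean $\mu$ and variance $N$, which is possible if that probability is small enough. Set $M=\mu-\theta$.

The fluxes $\pi(x)w_0(x\to y)$ can be any symmetric positive numbers. The transition $t_i\leftrightarrow-t_i$ contributes the value $t_i^2$ to the average that defines $\Lambda$. By varying the fluxes, this average takes every value between $t_1^2$ and $t_2^2$, including the prescribed one.

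For $v=0$, Eq.~(\ref{amp}) is an invertible linear map from $(N,\mu^2,\Lambda)$ to the three amplitudes. The attainable amplitudes therefore fill an open set, on which $N$ depends on each of them.

\subsection{The error bound at finite frequency}\label{a3}

For one domain with a rigid barrier, Eq.~(\ref{me}) becomes $\partial_tu=-A(e^{h\theta}u)$. We expand it in the field, as in Ref.~\cite{Die12}. Let $B_j=A(ij\omega+A)^{-1}$ for $j\ne0$. Let $B_0\psi=\psi-\av\psi$, which enforces normalization. Put $\phi_j=B_jM$, so that $\phi_0=M$ and $\alpha(\omega)=\av{M\phi_1}$.

For input frequencies $j\omega$, $l\omega$ and $n\omega$, the first two orders of $u$ are $\phi_j$ and $-B_{j+l}(\frac12\theta^2+\theta\phi_j)$. The cubic response is
\begin{equation}
\mathrm{Sym}\;\Big\langle\phi_{j+l+n}\Big\{-\tfrac16\theta^3-\tfrac12\theta^2\phi_j+\theta B_{j+l}\big(\tfrac12\theta^2+\theta\phi_j\big)\Big\}\Big\rangle ,
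\label{kernel}
\end{equation}
where Sym averages over the permutations of $(j,l,n)$.

The three terms of $\Sigma$ correspond to $(1,1,-1)$, $(\frac13,\frac13,\frac13)$ and $(0,0,1)$, so they share the prefactor $\phi_1$. In their combination the terms $\theta^3$, $\theta B_0\theta^2$ and $\theta^2\phi_1$ cancel. The other frequency-independent terms in the braces add up to
\begin{equation}
\tfrac23\,\theta\,(1-B_0)\,\theta M=\tfrac23\,\theta\av{\theta M}=-\tfrac23N\theta .
\end{equation}
Since $\av{\phi_1\theta}=-\alpha$, the domain contributes $\frac23N\alpha+\av{\phi_1(\mathcal R_1+\mathcal R_2)}$ to $\mathcal N\Sigma$, with
\begin{align}
\mathcal R_1&=-\theta^2\big(\tfrac12\phi_{1/3}+\tfrac16\phi_{-1}\big)+\theta\Big\{B_{2/3}\theta\phi_{1/3}+\tfrac13B_2\theta\phi_1+\tfrac13B_0\theta(\phi_1+\phi_{-1})-\tfrac23B_1\theta\phi_1\Big\},\\
\mathcal R_2&=\theta\big(\tfrac12B_{2/3}+\tfrac16B_2-\tfrac23B_1\big)\theta^2-\tfrac23\,\theta B_1\theta M .
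\end{align}

Write $\alpha=\alpha'-i\alpha''$ and $\|\psi\|^2=\av{|\psi|^2}$. On an eigenvector of $A$ with eigenvalue $\gamma$, the operator $B_j$ has modulus $\gamma/\sqrt{\gamma^2+j^2\omega^2}$. It follows that $\|B_j\|\le1$, that $\|\phi_{\pm1}\|^2=\alpha'$, and that $\|B_j\psi\|\le\max(1,1/j)\|B_1\psi\|$ for $j>0$. Adding the coefficients gives $\|\mathcal R_1\|\le\frac{19}{3}\Theta^2\sqrt{\alpha'}$.

To bound $\mathcal R_2$, note that $K=\omega(\omega+A)^{-1}$ is a reversible Markov kernel. Hence
\begin{equation}
\mathcal E(\psi)\equiv\av{\psi\,A(\omega+A)^{-1}\psi}=\tfrac12\sum_{x,y}\pi(x)K(x,y)\,[\psi(x)-\psi(y)]^2 .
\end{equation}
We have $|\theta|\le\Theta$, $|\mu|=|\av\theta|\le\Theta$ and $\theta M=\mu\theta-\theta^2$. The last expression of $\mathcal E$ then gives $\mathcal E(\theta^2)\le4\Theta^2\mathcal E(\theta)$ and $\mathcal E(\theta M)\le9\Theta^2\mathcal E(\theta)$. The elementary inequalities
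\begin{equation}
\frac45\,\frac{\gamma^2}{\gamma^2+\omega^2}\le\frac{\gamma}{\gamma+\omega}\le\frac{\gamma^2+\gamma\omega}{\gamma^2+\omega^2}
\end{equation}
give $\|B_1\psi\|^2\le\frac54\mathcal E(\psi)$ and $\mathcal E(\theta)\le\alpha'+\alpha''$. Thus $\|\mathcal R_2\|\le\frac{31}{6}\sqrt{5/4}\;\Theta^2\sqrt{\alpha'+\alpha''}$.

The two constants add up to less than 13, so the remainder is at most $13\Theta^2\sqrt{\alpha'(\alpha'+\alpha'')}$. Summing over domains with the Cauchy--Schwarz inequality proves Eq.~(\ref{err}).

\subsection{Single-time domains}\label{a4}

Now $A=B_0/\tau$ and $B_j=D_jB_0$, with $D_j=1/(1+ij\omega\tau)$. For a general $g(h)$, the factors $\frac12\theta^2$ and $\frac16\theta^3$ in Eq.~(\ref{kernel}) are replaced by the coefficients of $h^2$ and $h^3$ in Eq.~(\ref{fexp}). The cubic response of a domain takes the form
\begin{equation}
N\,D_{j+l+n}\;\mathrm{Sym}\,\big\{c_0+c_1D_{j+l}+c_2D_j+c_3D_{j+l}D_j\big\},
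\end{equation}
with real coefficients. Two of them are
\begin{equation}
Nc_2=-\tfrac12\av{M^2\theta^2}-\tfrac12vN,\qquad Nc_3=\av{M^2\theta^2}-N^2 .
\end{equation}
Consequently $-(2c_2+c_3)=N+v$. We also set $e=c_2+c_3$.

Products are reduced with $D_jD_l=(jD_j-lD_l)/(j-l)$. The integral $\int_0^\infty\omega^{b-1}D_1\,d\omega$ equals $(i\tau)^{-b}\pi/\sin\pi b$. Relative to it, the integrals of $D_j$ (for $j>0$), $D_{-1}$, $D_1^2$ and $D_1^3$ are $j^{-b}$, $e^{i\pi b}$, $1-b$ and $(1-b)(1-b/2)$. The same factors arise on integrating over $\ln\tau$ with a density proportional to $\tau^b$, which is the case of a power-law wing.

Let $q_1=2^{-b}$, $q_2=(3/2)^b$ and $q_3=3^b$. With all $c$'s averaged by $[\,\cdot\,]_b$, we find
\begin{align}
R_3&=c_0+(3-2q_2)\,c_1+\tfrac12(3-q_3)\,c_2+\tfrac12(9-8q_2+q_3)\,c_3,\\
R_{21}&=c_0+\big(1-\tfrac{2b}3\big)c_1+\big(1-\tfrac b3\big)c_2+\big(1-\tfrac{5b}6+\tfrac{b^2}6\big)c_3,\\
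R_1&=c_0+\tfrac13(1+2q_1)\,c_1+\tfrac16(5-4b)\,c_2+\tfrac16(8q_1-3)\,c_3+\tfrac16(c_2+c_3)\,e^{i\pi b}.
\end{align}
In particular $\mathrm{Im}\,R_1=(e/6)\sin\pi b$. Substituting $c_2=-(N+v)-e$ and $c_3=(N+v)+2e$ gives
\begin{equation}
R_3-R_{21}=Y_1c_1+Y_2\,[N+v]_b+Y_3\,e,\qquad
\mathrm{Re}\,R_1-R_{21}=W_1c_1+W_2\,[N+v]_b+W_3\,e,
\end{equation}
where
\begin{align}
Y_1&=2-2q_2+\tfrac{2b}3,& Y_2&=q_3-4q_2+3+\tfrac{b(3-b)}6,& Y_3&=2Y_2+\tfrac{1-q_3}2+\tfrac b3,\nonumber\\
W_1&=\tfrac23(q_1-1+b),& W_2&=\tfrac43(q_1-1)+\tfrac{b(7-b)}6,& W_3&=2W_2-\tfrac{1+2b-\cos\pi b}6 .
\end{align}
Eliminating $c_1$ yields Eq.~(\ref{mellin}), with
\begin{equation}
\lambda_1=-\frac{Y_1}{\Delta},\qquad\lambda_3=\frac{W_1}{\Delta},\qquad
\lambda_0=-\frac{6\,(\lambda_1W_3+\lambda_3Y_3)}{\sin\pi b},\qquad\Delta=W_1Y_2-Y_1W_2 .
\label{lam}
\end{equation}

The determinant $\Delta$ never vanishes for $0<b\le1$. Convexity of the exponential gives $-Y_1\ge0.144\,b$ and $0<W_1\le2b/3$. All Taylor coefficients of $Y_2$ beyond the linear one are positive, so $Y_2\ge-0.024\,b$. The bound $e^{-z}\ge1-z+z^2/2-z^3/6$, used at $z=b\ln2$, gives $W_2\ge0.24\,b$. Hence $\Delta\ge(0.034-0.016)\,b^2>0$.

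It remains to prove Eq.~(\ref{nogo}). For a single-time domain, $N\Lambda=\av{M(M-\mu)^3}=\av{M^4}-3\mu\av{M^3}+3\mu^2N$. The Cauchy--Schwarz inequality for $M$ and $M^2-N$ gives $\av{M^4}\ge N^2+\av{M^3}^2/N$. Therefore
\begin{equation}
\Lambda\ge N+\Big(\frac{\av{M^3}}{N}-\frac32\mu\Big)^2+\frac34\mu^2\ge N+\frac34\mu^2 .
\end{equation}
By Eq.~(\ref{amp}), $9\rho_3-7\rho_1+2\rho_{21}=\frac83[\Lambda-N-\frac34\mu^2]+\frac43[v]$, which is non-negative when $[v]\ge0$.

\subsection{Mobility under a pump}\label{a5}

Average $\partial_tu=-A(e^{h\theta}u)$ over one period of the steady state. The left-hand side vanishes, and $A$ is irreducible, so
\begin{equation}
\overline{e^{h\theta}u}=C
\label{nopump}
\end{equation}
is the same for all states. This is the argument behind the no-pumping theorem \cite{Rah08,Mae10}. The mean flux from $x$ to $y$ is thus $C\,\pi(x)w_0(x\to y)$.

A weak probe of frequency $\omega'\to\infty$ changes $u$ only at order $1/\omega'$. Its loss coefficient is therefore
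\begin{equation}
\overline{\partial J/\partial h}=\big\langle(A\theta)\,\theta\;\overline{e^{h\theta}u}\big\rangle=CG .
\end{equation}
For a static or a fast pump, $u$ is independent of time, so $u=C/\,\overline{e^{h\theta}}$. The normalization $\av u=1$ then gives Eq.~(\ref{Cs}).

For a sinusoidal pump of any frequency, average Eq.~(\ref{nopump}) with $\pi$. Using $\bar h=0$ and $\av{\theta u}=\mu-\av{Mu}$, we get
\begin{equation}
C=1+\tfrac12\overline{h^2}\,\av{\theta^2}-\overline{h\,\av{Mu}}+O(h_0^4)
=1+\frac{h_0^2}{4}(\mu^2+N)-\frac{h_0^2}{2}\,\mathrm{Re}\,\alpha(\omega)+O(h_0^4),
\end{equation}
which is Eq.~(\ref{box}).

\begin{thebibliography}{99}
\bibitem{AG} G. Adam and J. H. Gibbs, J. Chem. Phys. \textbf{43}, 139 (1965).
\bibitem{BB} J.-P. Bouchaud and G. Biroli, Phys. Rev. B \textbf{72}, 064204 (2005).
\bibitem{Cra10} C. Crauste-Thibierge \textit{et al.}, Phys. Rev. Lett. \textbf{104}, 165703 (2010).
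\bibitem{Bau13} Th. Bauer, P. Lunkenheimer, and A. Loidl, Phys. Rev. Lett. \textbf{111}, 225702 (2013).
\bibitem{Alb16} S. Albert \textit{et al.}, Science \textbf{352}, 1308 (2016).
\bibitem{BBL} G. Biroli, J.-P. Bouchaud, and F. Ladieu, J. Phys. Chem. B \textbf{125}, 7578 (2021).
\bibitem{Sch96} B. Schiener, R. B\"ohmer, A. Loidl, and R. V. Chamberlin, Science \textbf{274}, 752 (1996).
\bibitem{Ric06} R. Richert and S. Weinstein, Phys. Rev. Lett. \textbf{97}, 095703 (2006).
\bibitem{Joh13} G. P. Johari, J. Chem. Phys. \textbf{138}, 154503 (2013).
\bibitem{Kim16} P. Kim, A. R. Young-Gonzales, and R. Richert, J. Chem. Phys. \textbf{145}, 064510 (2016).
\bibitem{Spe21} T. Speck, J. Chem. Phys. \textbf{155}, 014506 (2021); arXiv:2105.05811.
\bibitem{Gad17} P. Gadige \textit{et al.}, Phys. Rev. E \textbf{96}, 032611 (2017); arXiv:1711.00251.
\bibitem{Loi26} A. Loidl, P. Lunkenheimer, and K. Samwer, arXiv:2611.19883.
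\bibitem{Lad12} F. Ladieu, C. Brun, and D. L'H\^ote, Phys. Rev. B \textbf{85}, 184207 (2012); arXiv:1203.1516.
\bibitem{Lho14} D. L'H\^ote, R. Tourbot, F. Ladieu, and P. Gadige, Phys. Rev. B \textbf{90}, 104202 (2014).
\bibitem{Buc17} U. Buchenau, J. Chem. Phys. \textbf{146}, 214503 (2017); arXiv:1512.00188.
\bibitem{Die12} G. Diezemann, Phys. Rev. E \textbf{85}, 051502 (2012); arXiv:1203.1785.
\bibitem{Die14} G. Diezemann, arXiv:1407.4333.
\bibitem{Die22} G. Diezemann, arXiv:2208.07680.
\bibitem{Dyr87} J. C. Dyre, Phys. Rev. Lett. \textbf{58}, 792 (1987); see also H. B\"assler, Phys. Rev. Lett. \textbf{58}, 767 (1987).
\bibitem{Bou92} J.-P. Bouchaud, J. Phys. I France \textbf{2}, 1705 (1992).
\bibitem{Rah08} S. Rahav, J. Horowitz, and C. Jarzynski, Phys. Rev. Lett. \textbf{101}, 140602 (2008).
\bibitem{Mae10} C. Maes, K. Neto\v{c}n\'y, and S. R. Thomas, J. Chem. Phys. \textbf{132}, 234116 (2010).
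\bibitem{note} This heating gives $\rho_1=\frac23N_T$. The Appendix of Ref.~\cite{Gad17} quotes the prefactor $\frac43$, but inserting its expression of $\delta T$ in its definition of $X_3^{(1)}$ gives $\frac23$. This accounts for the factor of two reported there between the Box and Toy amplitudes.
\end{thebibliography}
\end{document}
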